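\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\epsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Covering lattice points by subspaces without transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the estimates of B\'ar\'any, Harcos, Pach
and Tardos for the number of proper subspaces needed to cover the lattice
points of a symmetric convex body, and for the largest number of these points
in general position. Banaszczyk's transference theorem, on which the upper
bound rested, is no longer needed. Both estimates become slightly stronger: the
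lower bound by a factor of $8$, and the upper bound by a factor of order
$\log n$, where $n$ is the dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The subject of this note goes back to a question of G.~Hal\'asz. \emph{How many
lattice points can be selected from the ball $r\BB^n$ of radius $r$ about the
origin of $\R^n$, if any $n$ of them have to be linearly independent?}
B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT} found the order of magnitude of
this number from a pair of estimates valid for general symmetric convex bodies.
Our aim is to prove these two estimates more simply.

Let $n\ge2$, and let $\CC=-\CC$ be a compact convex set in $\R^n$ with
non-empty interior. Its \emph{successive minimum} $\la_i$ is the least $\la$
for which $\la\CC$ contains $i$ linearly independent points of $\Z^n$. Write
$g(\CC)$ for the least number of proper linear subspaces whose union contains
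$\CC\cap\Z^n$, and $h(\CC)$ for the largest size of a subset of $\CC\cap\Z^n$
in which any $n$ points are linearly independent. These satisfy
$h(\CC)\le(n-1)g(\CC)$, and both are governed by the quantity
\[
M=\min_{0<m<n}(\la_m\cdots\la_n)^{-\frac1{n-m}}.
\]

\begin{theorem}
If $\la_n\le1$, then
\[
h(\CC)\ge\frac{1-\la_n}{2n^2}\,M.
\]
\end{theorem}

\begin{theorem}
If $\la_n\le1$, then
\[
g(\CC)\le 11\cdot2^nn^2M.
\]
\end{theorem}

For $\CC=r\BB^n$ with $r\ge2$, every $\la_i$ equals $1/r$, and
$M=r^{n/(n-1)}$. So in a fixed dimension $g(r\BB^n)$ and $h(r\BB^n)$ both have
exact order $r^{n/(n-1)}$, which answers Hal\'asz' question.

\begin{remark}
Theorems 1 and 2 of \cite{BHPT} are the same statements with $16n^2$ in place
of $2n^2$, and with $c2^nn^2\log n$ in place of $11\cdot2^nn^2$, where $c$ is
an absolute constant. Thus they follow from the above. The third theorem of
\cite{BHPT} concerns a separate counting problem, which we do not discuss.
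\end{remark}

\begin{remark}
Beyond linear algebra, our proofs quote only Bertrand's postulate and the
separation theorem in $\R^n$. The latter says that an affine subspace missing a
non-empty open convex set lies in a hyperplane missing that set.
\end{remark}

Both proofs use the following notation. Let $\|\cdot\|$ be the norm with unit
ball $\CC$. Put $V_0=\{0\}$, and for $i=1,\dots,n$ let $v_i$ be a lattice point
of least norm outside $V_{i-1}$, and let $V_i$ be the span of $v_1,\dots,v_i$.
Then $\|v_i\|=\la_i$, so that
\begin{equation}\label{flag}
\|x\|\ge\la_i\qquad\text{for all }x\in\Z^n\setminus V_{i-1}.
\end{equation}
We assume $\la_n\le1$ throughout. Then $M\ge1$ and
\begin{equation}\label{M}
M^{n-m}\la_m\cdots\la_n\le1\qquad(1\le m\le n),
\end{equation}
with equality for at least one $m<n$.

In Section 2 we lift Erd\H os' moment curve \cite[Appendix]{Ro} from a finite
field into $\CC$, as is done in \cite{BHPT}. The density estimate used there,
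and the case analysis that goes with it, are replaced by counting the integer
points of a single box.

In Section 3 we cover $\CC\cap\Z^n$ by hyperplanes whose normals lie in a
dilate of the polar body. This idea also comes from \cite{BHPT}, where the
normals are built from the successive minima $\mu_i$ of the polar body. That
requires Banaszczyk's inequality $\la_i\mu_{n-i+1}=O(n\log n)$ \cite{Ba}, which
rests on Gaussian measures on lattices and on $K$-convexity. We do not use the
$\mu_i$ at all. If $\la_1\ge1/(2M)$, a crude volume estimate and a parity
argument suffice. If $\la_1<1/(2M)$, we project along $v_1$. This lowers the
dimension and at most doubles $M$, a loss that the factor $2^n$ absorbs.

\medskip

Coverings by subspaces of lower dimension were studied by Balko, Cibulka and
Valtr \cite{BCV}. They also project along short vectors, but their treatment of
hyperplanes follows \cite{BHPT} and depends on \cite{Ba}. Sudakov and Tomon
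\cite{ST} lift points of a finite projective space into a cube by the
pigeonhole principle. Di and Hu \cite{DH}, working in adelic spaces, obtain
such lifts by applying that principle to a product set, and they use dual
minima for their upper bound. The pigeonhole step of Section 2 is the same as
theirs, and is in fact the classical argument of Aubry and Thue (see
\cite{BR}). What we add there is a choice of box that gives Theorem 1, with its
dependence on $n$ and $\la_n$, in a few lines. The classical ideas behind
Section 3 are credited in Section 4.

\section{Proof of Theorem 1}

We first find a small representative of every direction modulo a prime.

\begin{lemma}
Let $p\le(1-\la_n)M/n^2$ be a prime. Then every one-dimensional subspace of
$\F_p^n$ is spanned by the reduction of some $a\in\Z^n$ with
$\sum_i\la_i|a_i|\le1$.
\end{lemma}

\begin{proof}[Proof of Lemma]
Put $\ee=(1-\la_n)/n$, so that $\ee M\ge np$ and $\la_n+\ee\ge1/n$. Let
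\[
r_i=\frac{\ee}{\la_i}\quad(i<n),\qquad r_n=1+\frac{\ee}{\la_n}.
\]
Then $\sum_i\la_ir_i=1$. For $m<n$, inequality \eqref{M} gives
\[
r_m\cdots r_n=\frac{\ee^{n-m}(\la_n+\ee)}{\la_m\cdots\la_n}
\ge\frac{(\ee M)^{n-m}}{n}\ge p^{n-m},
\]
and $r_m\cdots r_n\ge p^{n-m}$ is obvious for $m=n$.

Let $A$ be the set of those $a\in\{0,\dots,p-1\}^n$ for which $a_i\le r_i$ for
all $i$. Note that $r_1\ge\dots\ge r_{n-1}\ge r_n-1$. If $r_n\ge p$, it follows
that $|A|=p^n$. If $r_n<p$, the indices $i$ with $r_i<p$ are $m,\dots,n$ for
some $m$, and
\[
|A|=p^{m-1}\prod_{i=m}^n(\lfloor r_i\rfloor+1)>p^{m-1}r_m\cdots r_n\ge p^{n-1}.
\]
The given subspace has only $p^{n-1}$ cosets, so in either case two elements of
$A$ fall into the same coset. Their difference $a$ reduces to a non-zero
element of the subspace, and $\sum_i\la_i|a_i|\le\sum_i\la_ir_i=1$.
\end{proof}

Put $q=(1-\la_n)M/n^2$. If $q<2$, there is nothing to prove, as $h(\CC)\ge1$.
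Otherwise Bertrand's postulate provides a prime $p$ with $q/2<p\le q$. For each
$j\in\F_p$, apply the Lemma to the subspace spanned by $(1,j,\dots,j^{n-1})$.
By Vandermonde's formula, any $n$ of the $p$ resulting vectors $a$ have
non-zero determinant modulo $p$, so they are independent over $\R$. The
invertible linear map $a\mapsto\sum_ia_iv_i$ sends these vectors into
$\CC\cap\Z^n$. Hence $h(\CC)\ge p>q/2$. \qed

\section{Proof of Theorem 2}

We write $uw$ for the scalar product, and
$\CC^0=\{w\in\R^n:|uw|\le1\text{ for all }u\in\CC\}$ for the \emph{polar body}
of $\CC$. The next two statements hold for every $t>0$.

\begin{claim}
$|t\CC^0\cap\Z^n|\ge(t/n^2)^n\la_1\cdots\la_n$.
\end{claim}

\begin{claim}
If $|t\CC^0\cap\Z^n|>2^n(t+1)$, then $g(\CC)\le2^{n-1}(t+1)$.
\end{claim}

We first deduce the theorem from them, by induction on $n$. Fix an $m<n$ giving
equality in \eqref{M}. Comparing this with \eqref{M} for $m+1$, we see that
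$M\la_m\ge1$.

\smallskip
\emph{Case 1: $M\la_1\ge1/2$.} (This always holds for $n=2$, where $m=1$.) By
the choice of $m$,
\[
M^{n-1}\la_1\cdots\la_n=\prod_{i<m}(M\la_i)\ge2^{2-n}.
\]
Take $t=20n^2M$, so that $t+1\le21n^2M$. Since $4\cdot5^n>21n^2$ for $n\ge2$,
Claim~1 yields
\[
|t\CC^0\cap\Z^n|\ge4\cdot10^nM>2^n(t+1).
\]
By Claim 2, $g(\CC)\le2^{n-1}(t+1)\le11\cdot2^nn^2M$.

\smallskip
\emph{Case 2: $M\la_1<1/2$.} Now $\la_1<\la_m/2$, and so $1<m<n$. As $v_1$ is
primitive, after a change of lattice basis we may assume $v_1=(1,0,\dots,0)$.
Let $\pi\colon\R^n\to\R^{n-1}$ delete the first coordinate, and let
$\la'_1,\dots,\la'_{n-1}$ and $M'$ be the parameters of $\CC'=\pi(\CC)$. The
points $\pi(v_2),\dots,\pi(v_n)$ show that $\la'_{n-1}\le1$.

Let $m\le i\le n$. Since $\pi(V_{i-1})$ has dimension $i-2$, some lattice point
outside it has the form $\pi(x)$ with $\|x\|\le\la'_{i-1}$. Rounding the first
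coordinate of $x$ to a nearest integer gives a point of $\Z^n\setminus V_{i-1}$
of norm at most $\la'_{i-1}+\la_1/2$. Hence, by \eqref{flag},
$\la'_{i-1}\ge\la_i-\la_1/2\ge\frac34\la_i$, and therefore
\[
M'\le(\la'_{m-1}\cdots\la'_{n-1})^{-\frac1{n-m}}
\le(4/3)^{\frac{n-m+1}{n-m}}M\le\tfrac{16}9M<2M.
\]
A covering of $\CC'\cap\Z^{n-1}$ by proper subspaces pulls back under $\pi$ to
one of $\CC\cap\Z^n$. So the induction hypothesis gives
\[
g(\CC)\le g(\CC')\le11\cdot2^{n-1}(n-1)^2M'\le11\cdot2^nn^2M.
\]
Only the two claims remain to be proved.

\begin{proof}[Proof of Claim 1]
The translates of a parallelotope $X$ contain $\vol X$ lattice points on
average. Choose a translate containing at least this many, and subtract one of
these points from all of them. This shows that
\begin{equation}\label{avg}
|(X-X)\cap\Z^n|\ge\vol X.
\end{equation}

Let $u_i$ be a point of $\CC\cap V_i$ farthest from $V_{i-1}$. Then
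$u_i+V_{i-1}$ misses the interior of $\CC$, so it lies in a hyperplane
$\{x:xf_i=1\}$ with $f_i\in\CC^0$. We have $u_if_i=1$, and $u_jf_i=0$ for
$j<i$, whence $\det(u_1,\dots,u_n)\det(f_1,\dots,f_n)=1$. Thus the
parallelotopes
\[
P=\Bigl\{\sum_ix_iu_i:0\le x_i<\frac{\la_i}n\Bigr\},\qquad
Q=\Bigl\{\sum_iy_if_i:0\le y_i\le\frac tn\Bigr\}
\]
satisfy $\vol P\cdot\vol Q=(t/n^2)^n\la_1\cdots\la_n$.

A non-zero point of $P-P$ lies in $V_i\setminus V_{i-1}$ for some $i$, and then
its norm is less than $(\la_1+\dots+\la_i)/n\le\la_i$. By \eqref{flag} it is
not a lattice point, so \eqref{avg} forces $\vol P\le1$. Hence
$\vol Q\ge(t/n^2)^n\la_1\cdots\la_n$. As $Q-Q\subseteq t\CC^0$, the claim
follows by applying \eqref{avg} to $Q$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Put $N=2^{n-1}\lfloor t+1\rfloor$. By assumption, $t\CC^0$ contains at least
$N$ pairs $\pm w$ of non-zero lattice points. Let $S$ consist of $0$ and the
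$N$ pairs of smallest Euclidean length, ties being broken arbitrarily. We show
that the hyperplanes perpendicular to these $N$ pairs cover $\CC\cap\Z^n$.

Let $u\in\CC\cap\Z^n$. As $w\in S$ runs through one of the $2^n$ residue
classes modulo~$2$, the integer $uw\in[-t,t]$ has fixed parity, so it takes at
most $\lfloor t+1\rfloor$ values. Since $|S|=2^n\lfloor t+1\rfloor+1$, there
are distinct $w,w'\in S$ with $w\equiv w'\pmod2$ and $uw=uw'$. Then
$z=(w-w')/2$ is a non-zero lattice point of $t\CC^0$ with $uz=0$. If $w'=-w$,
then $z=w$. Otherwise, by the parallelogram law, $z$ is strictly shorter than
the longer of $w$ and $w'$. In both cases $z\in S$.
\end{proof}

\section{Epilogue}

The devices combined in Section 3 are all old. Inequality \eqref{avg} is
Blichfeldt's principle \cite{Bl}. Halving the difference of two points
congruent modulo $2$ is Minkowski's way of counting lattice points in strictly
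convex bodies \cite{Mi}, and obtaining an orthogonal vector from two equal
scalar products is the usual proof of Siegel's lemma. Projecting along a
shortest vector and lifting back by rounding is the basic step of Hermite's
reduction theory. Claim 1 can also be deduced from Minkowski's second theorem
and Mahler's lower bound for $\vol\CC\cdot\vol\CC^0$ \cite{Ma}. The
parallelotopes $P$ and $Q$ are rough substitutes for these two results.

If one is willing to quote more, the same argument saves another factor of $n$.
Minkowski's second theorem \cite{Mi} and Kuperberg's inequality \cite{Ku} give
\[
\la_1\cdots\la_n\vol\CC\le2^n
\qquad\text{and}\qquad
\vol\CC\cdot\vol\CC^0\ge\pi^n/n!,
\]
respectively. Inequality \eqref{avg} holds, with the same proof, for
$X=\frac t2\CC^0$. Hence
\[
|t\CC^0\cap\Z^n|\ge\frac{(\pi t/4)^n}{n!}\,\la_1\cdots\la_n
\ge\Bigl(\frac t{2n}\Bigr)^n\la_1\cdots\la_n.
\]
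This is Claim 1 with $2n$ in place of $n^2$. Taking $t=40nM$ in Case 1, the
induction of Section 3 now yields $g(\CC)\le22\cdot2^nnM$ whenever
$\la_n\le1$.

\begin{thebibliography}{11}

\bibitem{BCV} M. Balko, J. Cibulka and P. Valtr, \emph{Covering lattice points
by subspaces and counting point-hyperplane incidences}, Discrete Comput. Geom.
\textbf{61} (2019), 325--354; arXiv:1703.04767.

\bibitem{Ba} W. Banaszczyk, \emph{Inequalities for convex bodies and polar
reciprocal lattices in $\R^n$ II: Application of $K$-convexity}, Discrete
Comput. Geom. \textbf{16} (1996), 305--311.

\bibitem{BHPT} I. B\'ar\'any, G. Harcos, J. Pach and G. Tardos, \emph{Covering
lattice points by subspaces}, Period. Math. Hungar. \textbf{43} (2001),
93--103; arXiv:math/0102030.

\bibitem{Bl} H. F. Blichfeldt, \emph{A new principle in the geometry of
numbers, with some applications}, Trans. Amer. Math. Soc. \textbf{15} (1914),
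227--235.

\bibitem{BR} A. Brauer and R. L. Reynolds, \emph{On a theorem of Aubry--Thue},
Canad. J. Math. \textbf{3} (1951), 367--374.

\bibitem{DH} R. Di and R. Hu, \emph{Covering projective height balls by
subspaces in rigid adelic spaces}, arXiv:2609.00988 (2026).

\bibitem{Ku} G. Kuperberg, \emph{From the Mahler conjecture to Gauss linking
integrals}, Geom. Funct. Anal. \textbf{18} (2008), 870--892.

\bibitem{Ma} K. Mahler, \emph{Ein \"Ubertragungsprinzip f\"ur konvexe
K\"orper}, \v Casopis P\v est. Mat. Fys. \textbf{68} (1939), 93--102.

\bibitem{Mi} H. Minkowski, \emph{Geometrie der Zahlen}, Teubner, Leipzig, 1896.

\bibitem{Ro} K. F. Roth, \emph{On a problem of Heilbronn}, J. London Math. Soc.
\textbf{26} (1951), 198--204.

\bibitem{ST} B. Sudakov and I. Tomon, \emph{Evasive sets, covering by
subspaces, and point-hyperplane incidences}, arXiv:2207.13077 (2022).

\end{thebibliography}

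\end{document}
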